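\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{A universal turnpike rate and dissipativity in discrete-time\\ stochastic convex optimal control}
\author{Claude}
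\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear systems with nondegenerate additive noise of scale $\sigma$, convex constraints of diameter $D$, and an arbitrary convex stage cost. We prove that every such problem is dissipative and that its relative value functions converge exponentially at rate at least $\sigma^2/(100D^2)$. The rate does not otherwise depend on the cost, the system matrices, the constraints, or the dimension, and its order is sharp. Neither strict convexity nor controllability, detectability, or ergodicity is assumed. Consequently, predictive control is $\eps$-optimal with a horizon of order $(D/\sigma)^2$ times a logarithm, and the quadratic dependence cannot be improved. Under a growth condition in the input, the optimal states have an exponential turnpike in total variation with a rate of the same order. We also show that mean-square and distributional strict dissipativity and the two corresponding turnpike properties are all equivalent, although the mean-square turnpike need not be exponential.
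\end{abstract}

\section{Introduction}

An optimal control problem (OCP) has the turnpike property if its solutions on long horizons stay near one distinguished solution, apart from an initial and a final phase. For deterministic problems this behavior is explained by strict dissipativity \cite{Willems,Damm,GM}; see \cite{TZ} for a survey. The length of the final phase matters in practice, because it determines how far model predictive control (MPC) has to look ahead \cite{Gruene}.

For stochastic linear-quadratic problems, Schie{\ss}l, Ou, Faulwasser, Baumann, and Gr\"une \cite{LQ} introduced strict dissipativity in $L^2$ at a stationary process and derived pathwise and distributional turnpike properties from it. They asked what happens for economic costs and constraints, whether the turnpike is exponential, and what follows for MPC. They also asked whether the turnpike property implies strict dissipativity, and how their notion relates to the one of Gros and Zanon \cite{GZ}. Subsequent work on nonlinear systems arranges these properties in a hierarchy \cite{Relation} and deduces MPC guarantees from them \cite{MPC1,MPC2}. There, dissipativity or the turnpike property is a hypothesis.

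The exponential estimates known to us need structure that a constrained problem with, say, a linear cost does not have. Linear-quadratic results \cite{SWY,BJ,HLWX} use Riccati equations, and their rates depend on the weights. Results for controlled diffusions \cite{Conforti,CCDE} require a drift that is contractive at large distances, and their rates depend on the cost. Rolling horizon bounds for Markov decision processes \cite{HL,AS} use an ergodicity coefficient that is uniform over all controls. For Gaussian noise of scale $\sigma$ on a domain of diameter $D$, this gives a horizon exponential in $(D/\sigma)^2$. For small bounded noise it generally gives no bound.

In this paper we show that convexity and noise are enough, and we determine the resulting time scale. Let $\kappa=D/\sigma$, let $L$ bound the oscillation of the stage cost, and let $V_N$ be the optimal value function on horizon $N$. Our main result provides a constant $g$ and a convex function $h$ with
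\begin{equation}\label{eq:intro}
 \sup_x|V_N(x)-Ng-h(x)|\le C\kappa^5L\,\exp\Big(-\frac{N}{100\kappa^2}\Big),
\end{equation}
where $C$ is an absolute constant. This covers multistage stochastic linear programs, however degenerate. It follows that $-h$ is a storage function and that MPC without terminal cost is $\eps$-optimal on average with a horizon of order $\kappa^2\log(\kappa L/\eps)$. If the cost is strongly convex in the input, the state distributions have an exponential turnpike with a rate of order $\kappa^{-2}$, no matter how small the modulus of convexity is. The order $\kappa^{-2}$ is sharp, and convergence can fail altogether without convexity or without noise. Finally, for our class of problems we prove the converse theorem asked for in \cite{LQ} and the equivalence with strict dissipativity in the sense of \cite{GZ} for the Wasserstein metric.

The closest relatives of \eqref{eq:intro} lie outside control theory. For a controlled Brownian motion with cost $|u|^2/2$ plus a convex potential, a logarithmic transformation turns the convergence rate into the spectral gap of a Schr\"odinger operator, for which Andrews and Clutterbuck \cite{AC} proved the sharp lower bound in terms of the diameter. The same diffusive time scale governs the Langevin algorithm for convex potentials \cite{AT}. In our setting there is no linearizing transformation and no reversibility, and the optimal feedback need not be nonexpansive. We borrow the comparison with a one-dimensional problem from \cite{AC} and use Mineka's coupling \cite{Mineka}, a discrete counterpart of the reflection coupling in \cite{Conforti}. The new ingredient is a four-point comparison of two value functions. Convex minimization cannot increase it, and noise contracts it.

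Section~\ref{sec:setting} states the problem. Section~\ref{sec:memory} proves the basic estimate, from which Section~\ref{sec:dissi} derives \eqref{eq:intro}, dissipativity, and the MPC bound. Section~\ref{sec:turnpike} treats the turnpike properties. Section~\ref{sec:examples} contains the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

\medskip
\noindent\textbf{Notation:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for an arbitrary fixed norm on $\R^n$, $a_+=\max\{a,0\}$, and $\osc F=\sup F-\inf F$. The total variation distance is $\tv(\varrho,\varrho')=\sup_E|\varrho(E)-\varrho'(E)|$, so that $|\int F\,d\varrho-\int F\,d\varrho'|\le\tv(\varrho,\varrho')\osc F$. The Wasserstein distance of order two is $\mathcal W_2$. Both are applied to random variables through their laws. The class $\mathcal K_\infty$ consists of the increasing homeomorphisms of $[0,\infty)$. The letter $C$ denotes absolute constants.

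\section{Setting and preliminary results}\label{sec:setting}

\subsection{Problem formulation}

For $A\in\R^{n\times n}$ and $B\in\R^{n\times l}$ we consider the system
\begin{equation}\label{eq:sys}
 X(k+1)=AX(k)+BU(k)+W(k),\qquad X(0)=X_0,
\end{equation}
on a probability space with a filtration $(\F_k)$, where $\F_0$ is atomless. Each $W(k)$ is $\F_{k+1}$-measurable, independent of $\F_k$, and distributed as a fixed random vector $W\sim\varrho_W$. Given a constraint set $\Z\subset\R^n\times\R^l$, a solution $(X,U)$ is \emph{admissible} if it is adapted and $(X(k),U(k))\in\Z$ almost surely for all $k$. The OCP is
\begin{equation}\label{eq:ocp}
 \text{minimize}\quad J_N(X_0,U):=\sum_{k=0}^{N-1}\E[\ell(X(k),U(k))]\quad\text{over all admissible solutions.}
\end{equation}
Let $\X$ be the projection of $\Z$ to $\R^n$, and let $\Y:=\{Ax+Bu:(x,u)\in\Z\}$ be the set of nominal successor states. The following assumption is in force unless stated otherwise.

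\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[(i)]
\item $\Z$ is nonempty, compact, and convex, and $\Y+\operatorname{supp}\varrho_W\subset\X$.
\item $\ell:\Z\to\R$ is continuous and convex.
\item There is $\sigma>0$ with $\tv(W,W+a)\le\|a\|/\sigma$ for all $a\in\R^n$.
\end{enumerate}
\end{assumption}

The inclusion in (i) is recursive feasibility. If compact convex constraints must hold almost surely at all times, then the pairs $(x,u)$ from which this is possible form such a set, provided there are any. Condition (iii) holds whenever $W$ has a density of bounded variation. For the uniform distribution on $[-s,s]^n$ one can take $\sigma=2s$ and the $1$-norm.

We fix $D\ge\max\{\sigma,\operatorname{diam}_{\|\cdot\|}\Y\}$ and $L>0$ with $\osc\ell\le L$, and we set
\begin{equation}\label{eq:constants}
 \kappa:=\frac D\sigma\ge1,\qquad \gamma:=\frac1{100\kappa^2},\qquad K:=4\cdot10^5\,\kappa^5 .
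\end{equation}
We have not tried to optimize numerical constants or the powers of $\kappa$ in prefactors.

\subsection{Dynamic programming and stationary laws}

Let $\B$ be the set of bounded lower semicontinuous functions on $\X$. For $F\in\B$, $y\in\Y$, and $x\in\X$ define
\[
 \bar F(y):=\E[F(y+W)],\qquad \T F(x):=\min_{u:\,(x,u)\in\Z}\big\{\ell(x,u)+\bar F(Ax+Bu)\big\}.
\]
Assumption~\ref{ass} gives
\begin{equation}\label{eq:lip}
 |\bar F(y)-\bar F(y')|\le\frac{\|y-y'\|}{\sigma}\osc F,\qquad \osc\T F\le L+\osc F .
\end{equation}
Since we minimize a continuous function over the sections of a compact set, $\T F\in\B$ and there is a Borel measurable minimizer \cite[Proposition~7.33]{BS}. The operator $\T$ preserves convexity. It is monotone and commutes with the addition of constants, so it is nonexpansive in the supremum norm.

By dynamic programming, $\E[\T^NF(X_0)]$ is the minimum of $J_N+\E[F(X(N))]$. A solution attains it if and only if, for every $k<N$, $U(k)$ is almost surely a minimizer in $\T(\T^{N-k-1}F)(X(k))$. We write $V_N:=\T^N0$.

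For a probability measure $\nu$ on $\Z$, let $\nu^X$ be its state marginal. Let $\nu^+$ be the law of $AX+BU+W$, where $(X,U)\sim\nu$ is independent of $W$. A \emph{flow} is a sequence $(\nu_k)$ with $\nu_{k+1}^X=\nu_k^+$. Its state laws are $\varrho_0:=\nu_0^X$ and $\varrho_{k+1}:=\nu_k^+$. The laws of an admissible solution form a flow. Every flow arises in this way, because $\F_0$ carries a sequence of independent uniform variables with which the initial state and the controls can be drawn.

We call $\nu$ \emph{stationary} if $\nu^+=\nu^X$, and \emph{optimal stationary} if it also minimizes $\int\ell\,d\nu$ among stationary laws. An (optimal) \emph{stationary pair} $(X^s,U^s)$ is an admissible solution that has the same (optimal) stationary law at all times.

\begin{lemma}\label{lem:compact}
The map $\nu\mapsto\nu^+$ is continuous from the weak topology to $\tv$. Its range $\M$ is convex and $\tv$-compact, and $\tv$ and $\mathcal W_2$ induce the same topology on $\M$. For every Borel kernel $p(du|x)$ concentrated on the sections of $\Z$, there is a stationary law of the form $\varrho\otimes p$.
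\end{lemma}
\begin{proof}
The functions $(x,u)\mapsto\mathbb P(Ax+Bu+W\in E)$, with $E$ Borel, are uniformly bounded and uniformly Lipschitz. Weak convergence is uniform on such a family. This proves continuity, and hence compactness of $\M$. On a compact space, a weaker metric induces the same topology. Finally, $\varrho\mapsto(\varrho\otimes p)^+$ is an affine $\tv$-nonexpansive map of the convex set $\M$ into itself. Every limit point of the Ces\`aro means of an orbit is a fixed point.
\end{proof}

\subsection{Dissipativity and turnpike notions}

We use the notions of \cite{LQ,Relation,GZ} for the class of admissible solutions above, which includes those generated by state feedbacks.

\begin{definition}\label{def}
Let $(X^s,U^s)$ be a stationary pair with expected stage cost $\ell^s$, and put $e(k,X):=\E|X-X^s(k)|^2$.
\begin{enumerate}[(i)]
\item The OCP is \emph{strictly dissipative in $L^2$} at this pair if there are $\alpha\in\mathcal K_\infty$ and a real-valued storage function $\lambda$, bounded from below, such that
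\begin{equation}\label{eq:dissi}
 \E[\ell(X,U)]-\ell^s+\lambda(k,X)-\lambda(k+1,AX+BU+W(k))\ge\alpha(e(k,X))
\end{equation}
for all $k$ and all $\F_k$-measurable $(X,U)$ with values in $\Z$. It is \emph{dissipative} if this holds with $\alpha=0$.
\item It has the \emph{$L^2$ turnpike property} at this pair if there are $\alpha\in\mathcal K_\infty$ and, for each $X_0$, a constant $c$ with the following property. For all $N$ and all $\delta,\eps>0$, every admissible solution with $J_N\le N\ell^s+\delta$ satisfies
\[
 \#\{k<N: e(k,X(k))>\eps\}\le(\delta+c)/\alpha(\eps).
\]
\end{enumerate}
The corresponding notions \emph{in distribution} use $e(k,X):=\mathcal W_2(X,X^s(k))^2$ and a storage function that depends only on the law of $X$.
\end{definition}

\section{Loss of memory in the dynamic programming recursion}\label{sec:memory}

In this section we show that $\T^NF$ forgets the terminal cost $F$ at rate $\gamma$. For two functions $F,G$ on a convex set and $t\in[0,1]$, define
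\begin{equation}\label{eq:omega}
 \omega(F,G;t):=\sup_{x,x'}\Big\{F\big(x+t(x'-x)\big)+G\big(x'-t(x'-x)\big)-G(x)-F(x')\Big\}.
\end{equation}
The set is $\X$ for functions in $\B$, and $\Y$ for their averages $\bar F,\bar G$. At the endpoints,
\begin{equation}\label{eq:ends}
 \omega(F,G;0)=\osc(F-G),\qquad \omega(F,G;1)=0 .
\end{equation}
Thus $\omega$ connects the quantity that we want to estimate with zero. We treat the minimization and the averaging in $\T$ separately.

\begin{lemma}\label{lem:control}
For $F,G\in\B$ and $t\in[0,1]$ we have $\omega(\T F,\T G;t)\le\omega(\bar F,\bar G;t)$.
\end{lemma}
\begin{proof}
Let $u$ be a minimizer in $\T G(x)$ and $u'$ a minimizer in $\T F(x')$. For $\tau\in[0,1]$ put $(x_\tau,u_\tau):=(1-\tau)(x,u)+\tau(x',u')\in\Z$ and $y_\tau:=Ax_\tau+Bu_\tau=(1-\tau)y_0+\tau y_1$. Convexity gives
\[
 \ell(x_t,u_t)+\ell(x_{1-t},u_{1-t})\le\ell(x,u)+\ell(x',u').
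\]
Using $u_t$ as a candidate in $\T F(x_t)$ and $u_{1-t}$ as a candidate in $\T G(x_{1-t})$, we obtain
\[
 \T F(x_t)+\T G(x_{1-t})-\T G(x)-\T F(x')\le\bar F(y_t)+\bar G(y_{1-t})-\bar G(y_0)-\bar F(y_1)\le\omega(\bar F,\bar G;t).\qedhere
\]
\end{proof}

The minimization may stretch or rotate the segment from $x$ to $x'$ in any way, but it leaves the relative position $t$ of the inner points unchanged. In the averaging step we perturb the length of the segment at random and keep the absolute offset of the inner points fixed. Then $\log t$ performs a random walk with positive drift, which ends at $t=1$, where $\omega$ vanishes.

\begin{lemma}\label{lem:noise}
Let $q:=1-1/(64\kappa^2)$, $F,G\in\B$, and $c\ge0$. If $\omega(F,G;t)\le ct^{-1/2}$ for all $t\in(0,1]$, then $\omega(\bar F,\bar G;t)\le qct^{-1/2}$ for all $t\in(0,1]$.
\end{lemma}
\begin{proof}
By \eqref{eq:ends} we may assume $t<1$. Fix $y,y'\in\Y$ and set
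\[
 v:=y'-y,\qquad \eta:=\min\Big\{\frac1{2\kappa},\,1-t\Big\},\qquad a:=\eta v .
\]
Since $\|a\|\le\sigma/2$, the minimum of the laws of $W$ and $W-a$ has mass at least $1/2$. Let $\beta$ be the multiple of this minimum that has mass $1/4$, and let $\beta_a$ be the image of $\beta$ under $w\mapsto w+a$. Then $\beta\le\varrho_W/2$ and $\beta_a\le\varrho_W/2$. Define the law of a triple $(W,W',\xi)$ as the sum of the images of
\begin{align*}
 \beta&\quad\text{under}\quad w\mapsto(w,\,w+a,\,1+\eta),\\
 \beta&\quad\text{under}\quad w\mapsto(w+a,\,w,\,1-\eta),\\
 \varrho_W-\beta-\beta_a&\quad\text{under}\quad w\mapsto(w,\,w,\,1).
\end{align*}
This is the coupling of \cite{Mineka}. Both $W$ and $W'$ have law $\varrho_W$, and $\xi$ takes the values $1+\eta$, $1-\eta$, $1$ with probabilities $1/4$, $1/4$, $1/2$.

The points $x:=y+W$ and $x':=y'+W'$ lie in $\X$ almost surely and satisfy $x'-x=\xi v$. Hence $tv=(t/\xi)(x'-x)$, where $t/\xi\le1$ by the choice of $\eta$. Therefore
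\begin{align*}
 &\bar F(y+tv)+\bar G(y'-tv)-\bar G(y)-\bar F(y')\\
 &\qquad=\E\big[F(x+tv)+G(x'-tv)-G(x)-F(x')\big]\le\E\big[\omega(F,G;t/\xi)\big].
\end{align*}
If $\eta=1/(2\kappa)$, we use $\sqrt{1+\eta}+\sqrt{1-\eta}\le2-\eta^2/4$ to bound the right-hand side by
\[
 ct^{-1/2}\,\E\big[\sqrt\xi\,\big]\le ct^{-1/2}(1-\eta^2/16)=qct^{-1/2}.
\]
Otherwise $\eta=1-t<1/2$. Then the outcome $\xi=1-\eta$ contributes $\omega(F,G;1)=0$. The other two outcomes contribute at most $ct^{-1/2}\big(\frac12+\frac14\sqrt{3/2}\big)$, and $\frac12+\frac14\sqrt{3/2}<\frac{63}{64}\le q$.
\end{proof}

Together the two lemmas yield the central estimate of the paper. The terminal costs in it need not be convex, which we use in Section~\ref{sec:turnpike}.

\begin{theorem}\label{thm:memory}
For all $F,G\in\B$ and $N\ge0$,
\[
 \osc(\T^NF-\T^NG)\le1800\,\kappa^3\,(L+\osc F+\osc G)\,e^{-\gamma N}.
\]
\end{theorem}
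\begin{proof}
The case $N=0$ is clear, so let $N\ge1$. Write $S:=\osc F+\osc G$, $F_k:=\T^kF$, and $G_k:=\T^kG$. We have $\omega(F,G;t)\le S\le St^{-1/2}$. Applying Lemmas~\ref{lem:noise} and \ref{lem:control} in turn gives
\[
 \omega(\bar F_{N-1},\bar G_{N-1};t)\le q^NSt^{-1/2},\qquad 0<t\le1 .
\]
Replacing $t$ by $0$ moves each inner point in \eqref{eq:omega} by at most $tD$. By \eqref{eq:lip}, this changes the left-hand side by at most $\kappa t(\osc F_{N-1}+\osc G_{N-1})\le\kappa t(S+2NL)$. So \eqref{eq:ends} and Lemma~\ref{lem:control} imply
\[
 \osc(F_N-G_N)\le\omega(\bar F_{N-1},\bar G_{N-1};0)\le q^NSt^{-1/2}+\kappa t(S+2NL).
\]
For $t=q^{2N/3}$ the right-hand side is at most $2\kappa(S+NL)e^{-N/(96\kappa^2)}$. The claim follows from $\frac1{96}-\frac1{100}=\frac1{2400}$ and $Ne^{-N/(2400\kappa^2)}\le900\kappa^2$.
\end{proof}

\begin{remark}\label{rem:ext}
Each lemma concerns a single time step. Theorem~\ref{thm:memory} therefore also holds when all data vary in time, with uniform $D$, $\sigma$, and $L$. It holds as well under additional multiplicative noise, that is, for i.i.d.\ matrices $(A(k),B(k))$ that are independent of the additive noise and unknown when $U(k)$ is chosen. In that case $\Y$ is the closed convex hull of all possible nominal successors, and one takes the expectation over the matrices in the last line of the proof of Lemma~\ref{lem:control}.
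\end{remark}

\section{Optimal stationarity, dissipativity, and predictive control}\label{sec:dissi}

We now compare consecutive horizons. This produces a storage function without any reachability hypothesis.

\begin{theorem}\label{thm:value}
There are $g\in\R$ and a convex $h\in\B$ with $\T h=h+g$ such that, for all $N\ge0$,
\begin{equation}\label{eq:value}
 \osc(V_N-h)\le KLe^{-\gamma N}\qquad\text{and}\qquad\sup_{\X}|V_N-Ng-h|\le KLe^{-\gamma N}.
\end{equation}
The equation $\T h=h+g$ determines $h\in\B$ up to a constant. Optimal stationary pairs exist, their cost is $g$, and the OCP is dissipative at each of them with $\lambda(k,X)=-\E[h(X)]$.
\end{theorem}
\begin{proof}
Since $\osc V_1\le L$, Theorem~\ref{thm:memory} with $F=V_1$ and $G=0$ gives $\osc(V_{N+1}-V_N)\le3600\kappa^3Le^{-\gamma N}$. For fixed $x_0\in\X$, the functions $V_N-V_N(x_0)$ thus converge uniformly to a convex $h\in\B$. The first estimate follows from $(1-e^{-\gamma})^{-1}\le101\kappa^2$. By continuity of $\T$, the function $\T h-h$ has oscillation zero and so equals a constant $g$. Uniqueness follows by applying Theorem~\ref{thm:memory} to two solutions.

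By monotonicity of $\T$, the intervals $[\inf(V_N-Ng-h),\sup(V_N-Ng-h)]$ are nested. After adding a constant to $h$, they all contain zero. This proves the second estimate.

The equation for $h$ says that the rotated cost
\begin{equation}\label{eq:r}
 r(x,u):=\ell(x,u)-g+\bar h(Ax+Bu)-h(x)
\end{equation}
is nonnegative on $\Z$, and that $r(x,\mu(x))=0$ for a Borel feedback $\mu$. Every stationary $\nu$ satisfies $\int\ell\,d\nu-g=\int r\,d\nu\ge0$. Equality holds for the stationary law that Lemma~\ref{lem:compact} associates with $\mu$. Finally, $\E[r(X,U)]\ge0$ is \eqref{eq:dissi} with $\alpha=0$.
\end{proof}

We keep the notation $g$, $h$, $r$, $\mu$ and put $H:=\osc h\le KL$. Along an admissible solution we write $r_k:=\E[r(X(k),U(k))]$. Summing \eqref{eq:r} gives
\begin{equation}\label{eq:rot}
 J_N(X_0,U)=Ng+\sum_{k=0}^{N-1}r_k+\E[h(X(0))]-\E[h(X(N))].
\end{equation}
In particular, $g$ is the optimal long-run average cost from every initial state.

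An MPC feedback $\mu_N$ with horizon $N\ge1$ is any Borel minimizer in $\T V_{N-1}$. It applies the first control of an optimal solution of \eqref{eq:ocp}. It uses no terminal cost and no constraints other than $\Z$.

\begin{theorem}\label{thm:mpc}
Every minimizer $u$ in $\T V_{N-1}(x)$ satisfies
\begin{equation}\label{eq:greedy}
 r(x,u)\le KLe^{-\gamma(N-1)}.
\end{equation}
If $0<\eps\le L$ and
\[
 N\ge1+100\,\kappa^2\log(KL/\eps),
\]
then the closed loop of every MPC feedback $\mu_N$ satisfies $J_M\le M(g+\eps)+H$ for all $M$ and all initial states.
\end{theorem}
\begin{proof}
Let $y=Ax+Bu$ and $y'=Ax+B\mu(x)$. Optimality of $u$ gives $\ell(x,u)-\ell(x,\mu(x))\le\bar V_{N-1}(y')-\bar V_{N-1}(y)$. Hence
\[
 r(x,u)=r(x,u)-r(x,\mu(x))\le(\bar V_{N-1}-\bar h)(y')-(\bar V_{N-1}-\bar h)(y)\le\osc(V_{N-1}-h).
\]
Now apply \eqref{eq:value} and \eqref{eq:rot}.
\end{proof}

Assumption~\ref{ass}(i) forces the noise to be bounded, but the two lemmas only need a bound on $\Y$. The next result treats unbounded noise in problems with complete recourse, where the state can always be brought back to $\Y$ at a price. For $W\sim\mathcal N(0,s^2I)$ it applies with the Euclidean norm and $\sigma=\sqrt{2\pi}\,s$ in every dimension.

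\begin{theorem}\label{thm:unbounded}
Replace Assumption~\ref{ass}(i) by the following: $A=0$, $B=I$, $\Z=\R^n\times\Y$ with $\Y$ nonempty, compact, and convex, $\E\|W\|<\infty$, and $\ell$ is $\Lambda$-Lipschitz in $x$. Then $\T h=h+g$ has a convex $\Lambda$-Lipschitz solution with
\[
 \osc(V_N-h)\le4\Lambda De^{-\gamma N}\qquad\text{for all }N\ge1 .
\]
\end{theorem}
\begin{proof}
All $V_k$ and $\bar V_k$ are convex and $\Lambda$-Lipschitz. The proofs of Lemmas~\ref{lem:control} and \ref{lem:noise} apply to them, since all expectations exist and all minima are attained. For $M\ge N$ we have $\omega(\bar V_{M-N},0;t)\le\Lambda D$. As in the proof of Theorem~\ref{thm:memory}, now with the Lipschitz bound in place of \eqref{eq:lip}, we get
\[
 \osc(V_M-V_N)\le q^{N-1}\Lambda Dt^{-1/2}+2\Lambda Dt .
\]
For $t=q^{2(N-1)/3}$ this is at most $4\Lambda De^{-\gamma N}$. Let $M\to\infty$ as in Theorem~\ref{thm:value}.
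\end{proof}

\section{Stochastic turnpike properties}\label{sec:turnpike}

Statements about states need some nondegeneracy, since for $\ell=0$ every admissible solution is optimal. For a quantitative result we use the growth condition
\begin{equation}\label{eq:growth}
 r(x,u)\ge m\,\sigma^{-2}\|B(u-\mu(x))\|^2\qquad\text{for all }(x,u)\in\Z,
\end{equation}
with some $m>0$. It holds whenever $\ell(x,\cdot)$ is strongly convex uniformly in $x$, because $r(x,\cdot)$ is then strongly convex and attains its minimum zero at $\mu(x)$. No condition on the state cost beyond convexity is involved.

\begin{theorem}\label{thm:tv}
Assume \eqref{eq:growth}. Then all optimal stationary laws have the same state marginal $\varrho^s$. For every $X_0$, every optimal solution of \eqref{eq:ocp} satisfies
\[
 \tv(X(k),\varrho^s)\le C\kappa^8\Big(1+\frac Lm\Big)\Big(e^{-\gamma k/3}+e^{-\gamma(N-k)/3}\Big),\qquad0\le k\le N .
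\]
\end{theorem}
\begin{proof}
Let $P$ be the transition kernel of the closed loop with feedback $\mu$. By Assumption~\ref{ass}(iii) and \eqref{eq:growth}, the state laws of any admissible solution satisfy
\begin{equation}\label{eq:onestep}
 \tv(\varrho_{j+1},\varrho_jP)\le\sigma^{-1}\E\|B(U(j)-\mu(X(j)))\|\le\sqrt{r_j/m}.
\end{equation}
Since $P$ does not increase $\tv$, it follows that
\begin{equation}\label{eq:manysteps}
 \tv(\varrho_k,\varrho_0P^k)\le\sum_{j<k}\sqrt{r_j/m}.
\end{equation}

We next bound $\delta_k:=\sup_{x,x'}\tv(P^k(x,\cdot),P^k(x',\cdot))$. Let $\psi:\X\to[0,1]$ be continuous, $0<\eps\le L$, and $F:=h+\eps\psi\in\B$. By \eqref{eq:rot},
\[
 \T^kF(x)-\T^kh(x)=\min\Big\{\sum_{j<k}r_j+\eps\,\E[\psi(X(k))]\Big\},
\]
where the minimum is over admissible solutions starting in $x$. The feedback $\mu$ shows that this is at most $\eps P^k\psi(x)$. By \eqref{eq:manysteps} and $r_j-\eps\sqrt{r_j/m}\ge-\eps^2/(4m)$, it is at least $\eps P^k\psi(x)-k\eps^2/(4m)$. Theorem~\ref{thm:memory} and $H\le KL$ now give
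\[
 \osc P^k\psi\le\frac{k\eps}{4m}+C\kappa^8\,\frac L\eps\,e^{-\gamma k}.
\]
Choose $\eps=Le^{-\gamma k/2}$, use $ke^{-\gamma k/6}\le C\kappa^2$, and take the supremum over $\psi$. This yields
\begin{equation}\label{eq:dobrushin}
 \delta_k\le C\kappa^8(1+L/m)\,e^{-\gamma k/3}.
\end{equation}
Thus $P$ has exactly one invariant law $\varrho^s$. By \eqref{eq:onestep}, the state marginal of every optimal stationary law is invariant under $P$, so it equals $\varrho^s$.

Along an optimal solution of \eqref{eq:ocp}, estimate \eqref{eq:greedy} gives $r_j\le KLe^{-\gamma(N-j-1)}$. Hence \eqref{eq:manysteps} implies
\[
 \tv(\varrho_k,\varrho^s)\le\delta_k+C\kappa^2\sqrt{KL/m}\;e^{-\gamma(N-k)/2},
\]
and the claim follows from \eqref{eq:dobrushin}.
\end{proof}

The initial and the final phase therefore last of order $\kappa^2$ steps, up to a logarithm. The conditioning $L/m$ enters only through that logarithm.

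We turn to the pathwise notions and drop \eqref{eq:growth}. Here we use midpoints of solutions, a classical tool of convex turnpike theory \cite{Gale,AE}. We take the required strict convexity from $|x|^2$ rather than from the cost. Let $(X^s,U^s)$ be an optimal stationary pair with state law $\varrho^s$, and let $(X,U)$ be admissible. Then $(\tilde X,\tilde U):=\frac12(X+X^s,U+U^s)$ is admissible, and
\begin{equation}\label{eq:midcost}
 \E[\ell(\tilde X(k),\tilde U(k))]-g\le\tfrac12\big(\E[\ell(X(k),U(k))]-g\big).
\end{equation}
With $m_2:=\int|x|^2\,d\varrho^s$, the parallelogram identity reads
\begin{equation}\label{eq:par}
 e_k:=\E|X(k)-X^s(k)|^2=2\big(\E|X(k)|^2-m_2\big)-4\big(\E|\tilde X(k)|^2-m_2\big).
\end{equation}

\begin{lemma}\label{lem:window}
Suppose that all optimal stationary laws have the state marginal $\varrho^s$. For every $\eps>0$ there are $M\ge1$ and $\delta>0$ such that every flow $\nu_0,\dots,\nu_{M-1}$ with $\varrho_0\in\M$ and $\sum_{k<M}\int r\,d\nu_k\le\delta$ satisfies $\tv(\varrho_M,\varrho^s)\le\eps$.
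\end{lemma}
\begin{proof}
Take any sequence of admissible solutions with horizons $M\to\infty$ and $J_M\le Mg+H$. Their averaged laws $\bar\nu=M^{-1}\sum_{k<M}\nu_k$ satisfy $\tv(\bar\nu^+,\bar\nu^X)\le1/M$. Every weak limit point is therefore stationary with cost at most $g$, and so it has state marginal $\varrho^s$. Hence $M^{-1}\sum_{k<M}\E|X(k)|^2\to m_2$, uniformly over such solutions. By \eqref{eq:midcost} this also applies to their midpoints with $X^s$, and \eqref{eq:par} gives $M^{-1}\sum_{k<M}e_k\to0$ uniformly.

Now consider flows with $\varrho_0\in\M$ and $\int r\,d\nu_k=0$ for all $k<M$. They satisfy $J_M\le Mg+H$ by \eqref{eq:rot}, and $\mathcal W_2(\varrho_k,\varrho^s)^2\le e_k$. By Lemma~\ref{lem:compact} we can fix $M$ such that each of them satisfies $\tv(\varrho_k,\varrho^s)\le\eps/2$ for at least one $k<M$.

Along such a flow, $\tv(\varrho_k,\varrho^s)$ is nonincreasing. Indeed, write $\nu_k=\varrho_k\otimes p$. After replacing $p(\cdot|x)$ by the point mass at $\mu(x)$ on a $\varrho_k$-null set, $p(\cdot|x)$ is concentrated on $\{u:r(x,u)=0\}$ for every $x$. The stationary law that Lemma~\ref{lem:compact} associates with $p$ is then optimal, so $(\varrho^s\otimes p)^+=\varrho^s$. Consequently
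\[
 \tv(\varrho_{k+1},\varrho^s)=\tv\big((\varrho_k\otimes p)^+,(\varrho^s\otimes p)^+\big)\le\tv(\varrho_k,\varrho^s).
\]
All these flows thus satisfy $\tv(\varrho_M,\varrho^s)\le\eps/2$.

Suppose that no $\delta>0$ works for this $M$. Then there is a sequence of flows with $\varrho_0\in\M$ and $\tv(\varrho_M,\varrho^s)>\eps$ whose total rotated cost tends to zero. Along a subsequence they converge weakly to a flow, and their state laws converge in $\tv$ by Lemma~\ref{lem:compact}. Since $r(x,u)+h(x)$ is continuous and $h$ is bounded, the limit flow has rotated cost zero. This contradicts the previous paragraph.
\end{proof}

The next theorem shows that the four notions of Definition~\ref{def} coincide for convex problems. As in the deterministic converse theorem \cite{GM}, the storage function is an available storage in the sense of \cite{Willems}.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
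\begin{enumerate}[(a)]
\item All optimal stationary laws have the same state marginal.
\item The OCP is strictly dissipative in $L^2$ at some stationary pair.
\item It has the $L^2$ turnpike property at some stationary pair.
\item It is strictly dissipative in distribution at some stationary pair.
\item It has the turnpike property in distribution at some stationary pair.
\end{enumerate}
In this case (b)--(e) hold at every optimal stationary pair, with bounded storage functions.
\end{theorem}
\begin{proof}
Summing \eqref{eq:dissi} gives $\sum_{k<N}\alpha(e(k,X(k)))\le J_N-N\ell^s+\lambda(0,X_0)-\inf\lambda$. So (b) implies (c), and (d) implies (e). Also (c) implies (e), by the definition of $\mathcal W_2$. If (e) holds, every optimal stationary pair satisfies $J_N=Ng\le N\ell^s$ for all $N$. Its Wasserstein distance to the turnpike is constant in time and must therefore vanish. This gives (a).

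Assume (a) and fix an optimal stationary pair. Consider an admissible solution on a time interval $k_0\le k<k_1$, with total rotated cost $R=\sum_kr_k$. By \eqref{eq:rot} and \eqref{eq:midcost}, the total rotated cost of its midpoint with $X^s$ satisfies
\begin{equation}\label{eq:midrot}
 \tilde R\le\tfrac12(R+H)+H .
\end{equation}
Given $\eps>0$, take $M$ and $\delta$ from Lemma~\ref{lem:window}. Call $k$ good if $k\ge k_0+M+1$ and the rotated costs of the two solutions at the times $k-M,\dots,k-1$ add up to at most $\delta$. At most $M+1+M(R+\tilde R)/\delta$ times are not good. At a good time the lemma applies to both solutions, since their state laws lie in $\M$ from time $k_0+1$ on. Then \eqref{eq:par} gives $e_k\le6b\eps$, where $b:=\max_\X|x|^2$.

Hence for every integer $i\ge1$ there is $c_i\ge1$, independent of the solution and the interval, with $\#\{k:e_k>1/i\}\le c_i(1+R)$. The function
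\[
 \alpha(\tau):=\sum_{i\ge1}\frac{2^{-i}}{4b\,c_i}\Big(\tau-\frac1i\Big)_+
\]
belongs to $\mathcal K_\infty$. Since $e_k\le4b$, we get
\begin{equation}\label{eq:sum}
 \sum_k\alpha(e_k)\le1+R\le1+H+\sum_k\big(\E[\ell(X(k),U(k))]-g\big).
\end{equation}
Define
\[
 \lambda(k_0,X):=\sup\sum_{k=k_0}^{k_1-1}\Big(\alpha(e_k)-\E[\ell(X(k),U(k))]+g\Big),
\]
where the supremum is over $k_1\ge k_0$ and admissible solutions with $X(k_0)=X$. By \eqref{eq:sum}, $0\le\lambda\le1+H$. Prefixing one admissible step to a solution that starts at time $k_0+1$ gives \eqref{eq:dissi}. This proves (b).

For (d), replace $e_k$ by the smaller quantity $\mathcal W_2(\varrho_k,\varrho^s)^2$ and take the supremum over all finite flows with a given initial state law. The same bounds and the same concatenation apply.
\end{proof}

\begin{corollary}\label{cor}
Under \eqref{eq:growth}, the OCP is strictly dissipative in $L^2$ with $\alpha(\tau)=c\tau^2$ for some $c>0$.
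\end{corollary}
\begin{proof}
The kernel $P^k$ contracts $\tv$ by the factor $\delta_k$. So \eqref{eq:onestep} implies
\[
 \tv(\varrho_k,\varrho^s)\le\delta_{k-k_0}+\sum_{j=k_0}^{k-1}\delta_{k-1-j}\sqrt{r_j/m}.
\]
By \eqref{eq:dobrushin}, $\Gamma:=\sum_{k\ge0}\delta_k$ is finite. Young's convolution inequality gives $\sum_k\tv(\varrho_k,\varrho^s)^2\le2\Gamma^2(1+R/m)$. Apply this to $X$ and $\tilde X$, and use \eqref{eq:par} and \eqref{eq:midrot}. We obtain \eqref{eq:sum} with $\alpha(\tau)=c\tau^2$, and the storage function is constructed as before.
\end{proof}

In particular, under Assumption~\ref{ass} a convex quadratic cost with positive definite input weight is always strictly dissipative in $L^2$. The detectability condition needed for the unconstrained problem in \cite{LQ} plays no role.

\section{Examples}\label{sec:examples}

We now show that the estimates have the right order and that convexity and noise are both needed. Throughout, $n=l=1$, $A=0$, $B=1$, and $W$ is uniform on $[-s,s]$ with $0<s\le1/16$. In the first two examples $\Z=[-s,1+s]\times[0,1]$, so that $D=1$, $\sigma=2s$, and $\kappa=1/(2s)$.

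\begin{example}[Sharpness of the rate]\label{ex:fold}
Consider the convex cost
\[
 \ell(x,u)=2(x-u)_++2(-x-u)_++2(x+u-2)_+ .
\]
Let $\mu(x)$ equal $-x$ for $x<0$, $x$ for $0\le x\le1$, and $2-x$ for $x>1$. On $\Z$ we have $\ell(x,u)=4(x-1)_++2(\mu(x)-u)_+$. If $0\le\bar F'\le2$, then $\mu$ is a minimizer in $\T F$, and
\[
 \T F(x)=4(x-1)_++\bar F(\mu(x)).
\]
For $F(x)=x^2$ this gives $\T F=F+s^2/3$. Thus $g=s^2/3$, $h(x)=x^2$ up to a constant, and \eqref{eq:growth} holds because $\bar h$ is strongly convex.

The condition $0\le\bar F'\le2$ passes from $F$ to $\T F$. Indeed, the derivative of $\overline{\T F}$ at $y$ is
\[
 \frac1{2s}\Big(4(y+s-1)_++\bar F(\mu(y+s))-\bar F(\mu(y-s))\Big),
\]
and $0\le\mu(y+s)-\mu(y-s)\le2s-2(y+s-1)_+$. Starting from $F=0$, we see that $\mu$ is optimal on every horizon. By \eqref{eq:rot}, $V_N=Ng+h-P^Nh$.

For $f$ on $[0,1]$ put $Qf(y):=\E[f(\mu(y+W))]$. This is the convolution of $\varrho_W$ with the even $2$-periodic extension of $f$. So $Q$ is self-adjoint on $L^2(0,1)$, and $\cos(\pi y)$ is an eigenfunction with eigenvalue
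\[
 \theta=\frac{\sin\pi s}{\pi s}\ge e^{-2s^2}=e^{-1/(2\kappa^2)}.
\]
For $N\ge1$, the function $P^Nh$ agrees on $[0,1]$ with $Q^{N-1}(y^2)$ up to a constant. Hence $\int_0^1P^Nh(y)\cos(\pi y)\,dy=-2\theta^{N-1}/\pi^2$. The modulus of this integral is at most $\pi^{-1}\osc P^Nh$, and we obtain
\[
 \osc(V_N-h)\ge\tfrac12\,e^{-N/(2\kappa^2)}.
\]
Similarly, the closed loop with $X_0=0$ has $\E[\cos\pi X(k)]=\theta^k$, so $\tv(X(k),\varrho^s)\ge\theta^k/2$. The rates in Theorems~\ref{thm:value} and \ref{thm:tv} are therefore optimal up to absolute factors.

The same problem has no exponential turnpike in $L^2$, although Corollary~\ref{cor} applies. Let $X$ be the closed loop with $X_0=1/2$, let $(X^s,U^s)$ be any optimal stationary pair, and put $d_j:=|X(j)-X^s(j)|$. By \eqref{eq:growth}, $U^s=\mu(X^s)$. Lebesgue measure is invariant under $Q$, so $\varrho^s$ has density one on $[s,1-s]$. For $k\ge1$, the event $s/(4k)\le d_0\le s/(2k)$ thus has probability $s/(2k)$.

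We have $d_{j+1}=d_j$ unless $0$ or $1$ lies between $X(j)$ and $X^s(j)$. On the event above this does not happen for $j=0$. For $j\ge1$ its conditional probability given $\F_{j-1}$ is at most $d_j/s$. So $d_k=d_0$ with conditional probability at least $1/2$, and
\[
 \E|X(k)-X^s(k)|^2\ge\Big(\frac{s}{4k}\Big)^3,\qquad1\le k\le N .
\]
\end{example}

\begin{example}[Sharpness of the MPC horizon]\label{ex:mpc}
Let $\ell(x,u)=(x-u)_++\frac{s^2}6(1-u)$. Under the feedback of Example~\ref{ex:fold}, the first term equals half of the cost there and so has average $s^2/6$. Hence $g\le s^2/3$. We show that every MPC feedback with
\begin{equation}\label{eq:short}
 N<\frac{\kappa^2}{128\log(24\kappa^2)}
\end{equation}
has average cost at least $2s^2/3$, which is at least twice the optimum.

Each $V_k$ is convex, nondecreasing, $1$-Lipschitz, and constant on $[-s,0]$. We claim that $V_{k+1}'\le\bar V_k'$ almost everywhere on $[0,1]$. Let $0\le x<x'\le1$ and let $u$ be a minimizer in $\T V_k(x)$. At $x'$ use the control $u'=u$ if $u\ge x'$, and $u'=\min\{u+x'-x,x'\}$ otherwise. Then $\ell(x',u')\le\ell(x,u)$. Monotonicity and convexity give $\bar V_k(u')-\bar V_k(u)\le\bar V_k(x')-\bar V_k(x)$, which proves the claim.

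Since $\E[e^{aW}]\le e^{a^2s^2/2}$, induction yields $V_k'(x)\le\exp(a(x-1)+ka^2s^2/2)$ almost everywhere on $\X$, for each $a>0$. With $a=1/(16Ns^2)$ and \eqref{eq:short} we get
\[
 \bar V_{N-1}'(u)\le\exp\Big(-\frac{\kappa^2}{128N}\Big)<\frac1{24\kappa^2}=\frac{s^2}6\qquad\text{for }u\le\frac{15}{16}.
\]
So $\ell(x,\cdot)+\bar V_{N-1}$ is strictly decreasing on $[0,15/16]$, and $\mu_N\ge15/16$ everywhere.

The function $f(x)=4(x-15/16)_+^2$ is nondecreasing and $1$-Lipschitz on $\X$, so $\ell(x,u)\ge f(x)-f(u)$. For $u\ge15/16$ we have $f(u+w)\ge f(u)+f'(u)w+4w_+^2$, and hence $\E[f(u+W)]\ge f(u)+2s^2/3$. Summing along the closed loop proves the lower bound.

The loss is thus at least $1/(12\kappa^2)$ for horizons of order $\kappa^2/\log\kappa$. By Theorem~\ref{thm:mpc} it is at most $\kappa^{-3}$ for horizons of order $\kappa^2\log\kappa$.
\end{example}

\begin{example}[Convexity and noise are both needed]
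Take $\Z=[-1-s,1+s]\times[-1,1]$ and the nonconvex cost $\ell(x,u)=x(1+4u)$. All $V_N$ are concave, so the minimum in $\T V_N$ is attained at $u=\pm1$. With $p_N:=\frac12(\bar V_N(1)-\bar V_N(-1))$, induction gives
\[
 V_{N+1}(x)=x-|4x+p_N|+\text{const},\qquad p_{N+1}=1-p_N,\qquad p_0=0 .
\]
Hence $V_N$ does not converge modulo constants. The same happens for the noise-free convex problem $x^+=-x$ with $\ell=x$ on $[-1,1]$, where $V_N(x)$ alternates between $0$ and $x$.
\end{example}

\section{Conclusion and outlook}\label{sec:conclusion}

For linear systems with convex costs and constraints, the ratio of the size of the domain to the scale of the noise bounds the time needed to forget the terminal cost. This time is at most of order $(D/\sigma)^2$, up to logarithms, and it is attained by piecewise linear scalar examples. It also bounds the horizon that MPC needs and, under a growth condition, the time needed to reach the turnpike in distribution. In this class, strict dissipativity and the turnpike property, in $L^2$ or in distribution, are all equivalent to uniqueness of the optimal stationary state distribution. The rates differ, however, since the mean-square distance may decay only polynomially.

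Our proofs need bounded nominal successor states and noise in all directions, so they do not contain the unconstrained results of \cite{LQ}. It is open whether, on unbounded domains, the diameter can be replaced by the standard deviation of the optimal stationary state. It is also open whether a universal rate holds for variance penalties and other convex risk measures, for which the pointwise argument of Lemma~\ref{lem:control} is not available. Finally, the best constant $c$ in the rate $c\,\sigma^2/D^2$ of Theorem~\ref{thm:value} lies between $1/100$ and $1/2$, and we do not know its value.

\end{document}
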